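# The cost of fitting fluctuation electron microscopy data: Applications to amorphous silicon

Claude

*Autonomous unpublished manuscript*

**Abstract.** Biswas, Atta-Fynn, Chakraborty and Drabold showed numerically that both ordered grains and voids can account for the Fluctuation Electron Microscopy (FEM) signal of amorphous silicon. We prove, within kinematic theory, that neither is required. For a sufficiently large illuminated volume, any network with short range correlations reproduces exactly any finite set of coherent FEM variances of any other such network, after displacements too small to alter a bond. We determine the least root mean square displacement needed, with its asymptotically exact constant. For a film of thickness $t$ and probes of fixed size it is $O(t^{-3/2})$. When the two networks have similar pair correlations, the fit can also include hollow cone data, angular correlations and higher moments. A second version, for probes that grow with the thickness, keeps the fitted network isotropic.

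## 1. Introduction

Models of amorphous solids are judged largely by their agreement with experiment. Such agreement is informative only if competing models fail to achieve it. For each kind of data, one should therefore ask how much an arbitrary model must be changed before it fits. If bonds must be rearranged, the data constrain the topology. If minute displacements suffice, they do not.

The question matters for amorphous silicon (a-Si). Continuous random network (CRN) and paracrystalline models have similar pair correlations. Much of the case for paracrystalline order rests on FEM [1], which is sensitive to three- and four-body correlations.

In this paper we answer the question for FEM in the limit of a large illuminated volume. We construct an exact fit from an arbitrary starting network and show that its displacement is optimal. The work is analytical throughout.

## 2. The inverse problem in fluctuation microscopy

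Biswas et al. [2] included FEM data in Experimentally Constrained Molecular Relaxation (ECMR). They obtained two approximate fits, one with an ordered grain and one with a void, moving only the atoms in the grain or at the interface. They also reported that imposing the signal directly on a CRN strains it without producing visible order. That observation is the closest precursor of our result.

Treacy and Borisenko [3] and Borisenko et al. [4] later fitted diffraction and FEM data together. They found that paracrystalline models match the variance while the CRN does not, an interpretation disputed by Roorda and Lewis [5]. Rosset, Drabold and Deringer [6] have shown that modest paracrystallinity is compatible with structural and calorimetric data. Gibson et al. [7] have combined several probe sizes with angular correlations, and infer a paracrystalline fraction of at least 5%.

These studies examine particular models. We know of no earlier result that treats all starting networks, gives an exact fit, or bounds the displacement needed for one.

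Our tools are standard. Least-norm inversion through a Gram matrix is due to Backus and Gilbert [8], and Wang [9] has recently studied the linear response of pair distribution functions to displacements. The new steps are the evaluation of this matrix for FEM on an infinite random network and the control of the nonlinear terms.

## 3. Fitting medium range order by small displacements

We write $\mathbf r=(\mathbf x,z)$, with the beam along $z$ and lengths in Å. A network is a random set $X$ of atomic positions with a subset $X_{\rm m}$ of mobile atoms, which make up a fraction $p\in(0,1]$. Put $X(h)=\sum_i h(\mathbf r_i)$, and let $E$ denote the ensemble average. We call the network *admissible* if:

- the law of $(X,X_{\rm m})$ is invariant under rigid motions, the density $\rho$ is positive, and interatomic distances have a positive lower bound;
- all joint reduced cumulant measures of order at least two have finite total variation (Brillinger mixing [10]);
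- the structure factor satisfies $S(q)>0$ for $q>0$.

The second condition expresses short range correlation. It holds whenever sufficiently distant regions are independent, and it allows grains and voids. It makes $S$ bounded and continuous. By Hölder's inequality it also gives, for $r\ge2$ and $X_l\in\{X,X_{\rm m}\}$,

$$|\operatorname{cum}(X_1(h_1),\dots,X_r(h_r))|\le C_r\prod_l\|h_l\|_{L^r}.\tag{1}$$

A measurement is specified by a wave number $k$, an aperture radius $Q<k$ and a probability distribution $\nu$ of azimuths. The probe $a$ has Fourier transform $Q^{-1}\alpha(|\mathbf q|/Q)$. The aperture function is smooth, positive inside the unit disc, zero outside it, and normalized so that $\int a^2=1$. Let $\mathbf k_\phi$ be the in-plane vector of length $k$ and azimuth $\phi$. The kinematic amplitude, intensity and normalized variance are

$$A_\phi=X(f_\phi),\qquad f_\phi(\mathbf r)=t^{-1/2}\chi(z/t)\,a(\mathbf x)e^{i\mathbf k_\phi\cdot\mathbf x},$$

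$$I=\int|A_\phi|^2\,\nu(d\phi),\qquad V=\frac{EI^2}{(EI)^2}-1.\tag{2}$$

Here $\chi$ is the indicator of $[-\frac12,\frac12]$. A point mass $\nu$ describes coherent illumination, and a uniform $\nu$ describes a hollow cone. Since $Q<k$, we have $EA_\phi=0$ and $EA_\phi^2=0$.

We fix finitely many measurements, indexed by $j$. Let $m_j=EI_j$ for the starting network. The number $N=\rho t/Q_1^2$ measures how many atoms are illuminated. We let $t\to\infty$ in one of two settings.

**Film.** The probes are fixed, and the $k_j$, $Q_j$ and $\nu_j$ are arbitrary, so $N\asymp t$. The symmetry group consists of the proper rigid motions of the plane. The observables $\Phi_a$ are finitely many monomials in the $I_j$, independent in the sense of section 5. They may include variances at several resolutions, angular correlations $E[I_jI_l]$ and higher moments.

**Bulk.** The illumination is coherent, the $k_j$ are distinct and fixed, and there is one aperture with $Qt$ fixed, so $N\asymp t^3$. The group consists of all proper rigid motions of space. Any real, bounded, rapidly decreasing depth profile with $\int\chi^2=1$ is allowed. The observables are

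$$\Phi_j^{I}=I_j/m_j,\qquad \Phi_j^{V}=(I_j/m_j)^2-4I_j/m_j.\tag{3}$$

Prescribing their averages is equivalent to prescribing $EI_j$ and $V_j$.

A *displacement* assigns vectors $\mathbf u_i$ to the mobile atoms, with a joint law invariant under the group. In the bulk setting the displaced network is thus isotropic and gives the same signal in every beam direction. Each atom keeps its depth weight $\chi(z_i/t)$, so the specimen contains the same atoms before and after.

Let $\langle\cdot\rangle$ be the average per atom, taken over the slab in the film setting. Define

$$\varepsilon=\langle|\mathbf u|^2\rangle^{1/2},\qquad \delta=\sup_i|\mathbf u_i|,\qquad y_a(u)=E\,\Phi_a\ \text{after displacement}.$$

Let $dg$ be Lebesgue measure on translations times the uniform distribution on rotations. A subscript $g$ means that the probe has been moved by $g$. Put $n=\rho t$ for the film and $n=\rho$ for the bulk. Define

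$$\mathbf F_i^a=n\int dg\,\nabla_i\Phi_{a,g},\qquad G_{ab}=\langle\mathbf F^a\cdot\mathbf F^b\rangle,\tag{4}$$

with $\mathbf F_i^a=0$ for immobile atoms. Constants $c,C$ below do not depend on $t$ or on the target data.

**Theorem 1.** *Let $X$ be admissible. In either setting, for large $t$, the eigenvalues of $G$ lie between $ct$ and $Ct$. For a prescribed change $\Delta$ in the data, put*

$$\varepsilon_*=(\Delta^{\mathsf T}G^{-1}\Delta)^{1/2}\asymp|\Delta|/\sqrt t.\tag{5}$$

*Fix $\eta>0$. The following hold for large $t$.*

*(i) If $|\Delta|\le tN^{-1-\eta}$, there is a displacement with $y(u)=y(0)+\Delta$ exactly, such that*

$$\varepsilon=(1+o(1))\,\varepsilon_*,\qquad \delta\le C|\Delta|N^{(1+\eta)/2}/t\le N^{-1/2}.$$

*(ii) For such $\Delta$, every exact fit with $\delta\le N^{-1/2}$ has $\varepsilon\ge(1-o(1))\varepsilon_*$. Every exact fit, without restriction, has $\delta\ge(1-o(1))\varepsilon_*$.*

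*(iii) In the film setting, every $\Delta$ with $|\Delta|\le c$ is attained exactly with $\delta\le C|\Delta|/\sqrt t$.*

Equations (11) and (12) give $G$ explicitly to leading order. Sections 4–7 contain the proof, and section 8 applies the theorem to models of a-Si.

## 4. Response of the signal to atomic displacements

Let $f'$ denote the in-plane gradient of $f$. The functions $f_\phi$ and their first two in-plane derivatives, even after an in-plane shift of length at most one, are bounded by

$$b(\mathbf r)=CN^{-1/2}(1+Q_1|\mathbf x|)^{-8}\,\bar\chi(z/t).$$

Here $\bar\chi=\chi$ for the film and $\bar\chi(z)=(1+|z|)^{-8}$ for the bulk. Integration and the minimum interatomic distance give

$$\|b\|_{L^r}\le CN^{1/r-1/2},\qquad n\int dg\,b_g(\mathbf r_i)\le C\sqrt N,\qquad \sum_i b(\mathbf r_i)\le C\sqrt N.\tag{6}$$

By (1), an amplitude cumulant of order $r\ge2$ is $O(N^{1-r/2})$. Let $D$ be the largest degree of an observable in the intensities, and put $H=(1+\sum_jI_j)^D$. All moments of $H$ are then bounded uniformly in $t$.

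We use Campbell's formula [11] in the following form. If $h_i$ is a scalar attached to atom $i$ as seen by the probe, invariance gives

$$E\sum_ih_i=n\Big\langle\int dg\,h_{i,g}\Big\rangle.\tag{7}$$

In particular, the first variation of $y_a$ is $\langle\mathbf u\cdot\mathbf F^a\rangle$.

**Lemma 1.** *For every $\ell\ge2$, $\langle|\mathbf F^a|^\ell\rangle\le C_\ell N^{\ell/2}$. If $\delta\le N^{-1/2}$, the remainder $R_a(u)=y_a(u)-y_a(0)-\langle\mathbf u\cdot\mathbf F^a\rangle$ satisfies, for every $\beta>0$,*

$$|R(u)|\le CN\delta^2,\qquad |R(u)|\le C_\beta\,(N^{1+\beta}\varepsilon^2+\varepsilon).\tag{8}$$

*Proof.* We have $|\nabla_i\Phi_a|\le CHb(\mathbf r_i)$. Jensen's inequality, (6) and (7) give

$$\langle|\mathbf F^a|^\ell\rangle\le CN^{(\ell-1)/2}\,E\Big[H^\ell\sum_ib(\mathbf r_i)\Big]\le CN^{\ell/2}.$$

Next put $Z=\sum_ib(\mathbf r_i)|\mathbf u_i|$ and $Z_2=\sum_ib(\mathbf r_i)|\mathbf u_i|^2$. Each amplitude changes by at most $Z$, and this change differs from its linearization by at most $Z_2$. By (6), $Z\le C\sqrt N\delta\le C$. Taylor's formula for the polynomial $\Phi_a$ therefore gives

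$$|R|\le C\,E[H(Z^2+Z_2)].$$

Since $Z_2\le\delta Z$, the first bound follows.

For the second, (7) gives $EZ_2\le C\sqrt N\varepsilon^2$. The Cauchy–Schwarz inequality gives $Z^2\le C\sqrt NZ_2$, so $EZ^2\le CN\varepsilon^2$. The event $H\le N^\beta$ thus contributes at most $CN^{1+\beta}\varepsilon^2$. On its complement we use $Z^2+Z_2\le CZ$ and obtain a contribution at most

$$C\sqrt N\,\varepsilon\,\big(E[H^2;\,H>N^\beta]\big)^{1/2}.$$

This is $O(\varepsilon)$, because every moment of $H$ is bounded. ∎

By (7), the Gram matrix can be written

$$G_{ab}=n\int dg\;E\sum_{i\in X_{\rm m}}\nabla_i\Phi_a\cdot\nabla_i\Phi_{b,g}.\tag{9}$$

After integration over the azimuths, the integrand is a sum of terms $E[P\,X_{\rm m}(\zeta_g)]$. Here $P$ is a product of an even number of amplitudes or their conjugates, and $\zeta_g=f'\cdot f'_g$ up to conjugation of either factor. Let $G^{\rm W}$ be the matrix obtained by making the amplitudes jointly Gaussian, with the same covariances, and replacing $X_{\rm m}(\zeta_g)$ by its mean $p\rho\int\zeta_g$.

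**Lemma 2.** $G=G^{\rm W}+O(1)$.

*Proof.* Let $\mathbf s_g$ be the translation part of $g$, and put $\theta(g)=(1+Q_1|\mathbf s_g|)^{-4}$. The bound $|\zeta_g|\le b\,b_g$ gives $\|\zeta_g\|_{L^r}\le CN^{1/r-1}\theta(g)$. By (1), a cumulant of $X_{\rm m}(\zeta_g)$ with $r$ amplitudes is $O(\theta N^{-r/2})$.

Expand $E[P\,X_{\rm m}(\zeta_g)]$ in cumulants, and let $2d$ be the number of amplitudes. A partition with $h$ blocks consisting only of amplitudes contributes $O(\theta N^{h-d})$. Since the amplitudes have mean zero, each such block has at least two members. Hence $h\le d$, with equality exactly for the terms of $G^{\rm W}$.

All other terms are $O(\theta/N)$. In both settings $n\int\theta\,dg=O(N)$, which proves the lemma. ∎

## 5. Films probed along their normal

A monomial $\Phi_a$ of degree $d$ in the intensities has the form

$$t^{-d}\sum_{i_1,\dots,i_{2d}}K_a(\mathbf x_{i_1},\dots,\mathbf x_{i_{2d}}),$$

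where the sum runs over the slab and $K_a$ is a Schwartz function. Let $\bar K_a$ be the symmetrization of $\int dg\,K_a(g\mathbf x_1,\dots,g\mathbf x_{2d})$. We call a list of monomials *independent* if, in each degree, the kernels $\bar K_a$ are linearly independent.

For data that come from a network, independence is no restriction. The moment measures of an invariant film are symmetric and invariant, so $E\Phi_a$ depends on $K_a$ only through $\bar K_a$. A linear relation among the kernels is therefore obeyed by the moments of every film considered here, displaced or not. Fitting a maximal independent sublist then fits the whole list.

There is also a simple sufficient condition. The list $\{I_j,I_j^2\}$ is independent if the outer radii $k_j+Q_j$ are distinct. Indeed, the Fourier transform of the kernel of $I_j^2$ at $(\mathbf q,\mathbf q,-\mathbf q,-\mathbf q)$ is an average of products of nonnegative aperture values. It is positive exactly when $\big||\mathbf q|-k_j\big|<Q_j$. In a supposed linear relation, choose $|\mathbf q|$ just below the largest outer radius that occurs. Only one term survives, a contradiction. The same argument at $(\mathbf q,-\mathbf q)$ applies to the $I_j$.

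**Lemma 3.** *In the film setting, $G/t$ converges to a positive definite matrix.*

*Proof.* As $t\to\infty$, the squared Fourier transform of $t^{-1/2}\chi(z/t)$ concentrates at $q_z=0$. The amplitude covariances therefore converge to those of $\int\xi(\mathbf x)a(\mathbf x)e^{i\mathbf k_\phi\cdot\mathbf x}d^2x$, where $\xi$ is the centered Gaussian field on the plane with spectral density $\rho S$.

Regard the observables as functionals of $\xi$, and put

$$\Psi_a(\mathbf x)=\int dg\,\frac{\delta\Phi_{a,g}}{\delta\xi(\mathbf x)}=2d\int\bar K_a(\mathbf x,\mathbf x_2,\dots,\mathbf x_{2d})\prod_{l=2}^{2d}\xi(\mathbf x_l)\,d^2x_l.\tag{10}$$

Apply Lemma 2 and dominated convergence, with dominating function $\theta$, to (9). Using invariance once more, we get

$$G_{ab}/t\longrightarrow p\rho^2\,E[\nabla\Psi_a(0)\cdot\nabla\Psi_b(0)].\tag{11}$$

Take a nonzero combination $\Psi=\sum_a\lambda_a\Psi_a$, and let $d$ be the highest degree present. By independence, the corresponding combination of kernels is nonzero. Its Fourier transform in $\mathbf x_2,\dots,\mathbf x_{2d}$ is continuous and symmetric. It is supported where each of $\mathbf q_2,\dots,\mathbf q_{2d}$, and their sum, lies in one of the measured annuli.

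Taking the gradient multiplies this transform by $\pm i\sum_l\mathbf q_l$, which does not vanish on the support. Also $S>0$ on the annuli. Hence $\nabla\Psi(0)$ has a nonzero component in the Wiener chaos of order $2d-1$. Chaoses of different orders are orthogonal [12], so $E|\nabla\Psi(0)|^2>0$. ∎

## 6. Isotropic networks

In the bulk setting, let $e_g=\int f\bar f_g$ be the overlap of a probe with its moved copy, and put $\Omega_r=\int dg\,|e_g|^r$.

**Lemma 4.** *In the bulk setting, $\Omega_2\asymp\Omega_4\asymp t$. The off-diagonal entries of $G$ are $o(t)$. The diagonal entries for $\Phi_j^V$ and $\Phi_j^I$ are*

$$G_j^V=(1+o(1))\,\frac{32\,p\,n\,k_j^2\,\Omega_4}{S(k_j)},\qquad G_j^I=(1+o(1))\,\frac{4\,p\,n\,k_j^2\,\Omega_2}{S(k_j)},\tag{12}$$

*where the overlaps are those of probe $j$.*

*Proof.* We first reduce $G^{\rm W}$ to integrals of covariances. With $B=A/\sqrt m$,

$$\nabla_i\Phi^V=\frac4{\sqrt m}\operatorname{Re}\big[(|B|^2-2)\bar B\,f'(\mathbf r_i)\big],\qquad \nabla_i\Phi^I=\frac2{\sqrt m}\operatorname{Re}\big[\bar B\,f'(\mathbf r_i)\big].$$

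For Gaussian $B$ with $EB^2=0$ and $E|B|^2=1$, the factor $(|B|^2-2)\bar B$ is a Wick monomial of order three. The mixed $V$–$I$ entries of $G^{\rm W}$ therefore vanish.

Let the fixed probe have index $j$ and the moved probe index $l$. Put

$$c_g=E[B\bar B_g],\qquad c'_g=E[BB_g],\qquad d_g=\int f'\cdot\bar f'_g.$$

A half turn about the beam conjugates $f$. It shows that the two terms arising from a product of real parts have equal integrals over $g$. Wick's rule then gives the $V$–$V$ and $I$–$I$ entries as

$$\frac{16pn\rho}{\sqrt{m_jm_l}}\operatorname{Re}\int dg\,(2|c_g|^2+4|c'_g|^2)\,\bar c_gd_g,\qquad \frac{4pn\rho}{\sqrt{m_jm_l}}\operatorname{Re}\int dg\,\bar c_gd_g.\tag{13}$$

The functions $c_g$, $c'_g$ and $d_g$ are uniformly bounded.

Next we bound overlaps in $L^2(dg)$. On a sphere of radius $q$ the area element is $q\,dq_z\,d\phi$. The transform $\hat f$ vanishes unless $q\ge k-Q$ and $\phi$ lies in an interval of length $O(Q)$. Also $|\hat f|^2\le CQ^{-2}t\,|\hat\chi(tq_z)|^2$. The mean of $|\hat f|^2$ over any sphere is therefore at most $C/Q\le Ct$. Plancherel's theorem in the translation variable gives

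$$\int dg\,\Big|\int h\bar f_g\Big|^2\le Ct\,\|h\|_2^2.\tag{14}$$

This bound also holds if $f$ is replaced by a function whose transform is no larger in modulus. The substitution $g\to g^{-1}$ exchanges the two slots.

Now $\hat f$ concentrates at $\mathbf k$, and $S$ is bounded and continuous. Thus $\|(S-S(k))\hat f\|_2\to0$ and $m\to\rho S(k)$. The transform of $f'-i\mathbf kf$ is bounded by $Q|\hat f|$. Let $\mathbf k_g$ be the rotated wave vector. For $j=l$, (14) gives

$$c_g=e_g+o(\sqrt t),\qquad d_g=(\mathbf k\cdot\mathbf k_g)\,e_g+o(\sqrt t)\qquad\text{in }L^2(dg).$$

For $j\ne l$ the same holds, up to a constant factor in $c_g$.

Split $f=f_1+f_2$, where $\hat f_1$ is the part of $\hat f$ within $t^{-1/2}$ of $\mathbf k$. Then $\|f_2\|_2\to0$. The overlap of $f_1$ and $f_{1,g}$ vanishes when $|\mathbf k-\mathbf k_g|>2t^{-1/2}$. By (14), $e_g$ has $L^2$ norm $o(\sqrt t)$ on that set. This has three consequences.

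- For $j\ne l$, the set contains every $g$ once $t$ is large, so these entries are $o(t)$.
- The function $c'_g$ is concentrated near $\mathbf k_g=-\mathbf k$, so its term in (13) is $o(t)$.
- In the remaining terms, $\mathbf k\cdot\mathbf k_g$ may be replaced by $k^2$.

With Lemma 2, this proves (12) up to additive errors $o(t)$.

Finally, $\Omega_4\le\Omega_2\le Ct$ by (14). Write $f=t^{-3/2}w(\mathbf r/t)e^{i\mathbf k\cdot\mathbf r}$, where $w$ is independent of $t$. Continuity of rigid motions in $L^2$ gives $|e_g|\ge\frac12$ whenever the translation is at most $ct$, the rotation angle is at most $c$, and $|\mathbf k_g-\mathbf k|\le c/t$. This set has measure of order $t^3t^{-2}=t$. Hence $\Omega_4\ge ct$. ∎

## 7. Construction of the fitted network

We now prove Theorem 1. The eigenvalue bounds follow from Lemmas 3 and 4.

For a cutoff $M$, let $\tilde{\mathbf F}^a_i$ equal $\mathbf F_i^a$ if $\max_b|\mathbf F^b_i|\le M$, and zero otherwise. Put

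$$\tilde G_{ab}=\langle\tilde{\mathbf F}^a\cdot\tilde{\mathbf F}^b\rangle=\langle\tilde{\mathbf F}^a\cdot\mathbf F^b\rangle.$$

Lemma 1 and Markov's inequality give

$$\|G-\tilde G\|\le C_\ell N^{\ell/2}M^{2-\ell}.\tag{15}$$

When $\tilde G$ is invertible, define a displacement for each vector $v$ by

$$\mathbf u_i(v)=\sum_a(\tilde G^{-1}v)_a\,\tilde{\mathbf F}_i^a.$$

It is invariant, and it satisfies

$$\langle\mathbf u(v)\cdot\mathbf F^a\rangle=v_a,\qquad \varepsilon^2=v^{\mathsf T}\tilde G^{-1}v,\qquad \delta\le CM\|\tilde G^{-1}\|\,|v|.$$

Suppose that $|R(u(v))|\le|\Delta|$ on the ball $|v|\le2|\Delta|$. The continuous map $v\mapsto\Delta-R(u(v))$ then takes this ball into itself, and Brouwer's theorem gives a fixed point. At that point,

$$y(u(v))-y(0)=v+R(u(v))=\Delta.$$

It remains to choose $M$ and bound $R$.

*Part (i).* Take $M=N^{(1+\eta)/2}$ and choose $\ell$ large in (15), so that $\tilde G=G+o(1)$. On the ball,

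$$\delta\le C|\Delta|M/t\le CN^{-1/2-\eta/2},\qquad \varepsilon\le C|\Delta|/\sqrt t.$$

The second bound in (8), with $\beta=\eta/2$, gives

$$|R|\le C|\Delta|\,(N^{-\eta/2}+t^{-1/2})=o(|\Delta|).\tag{16}$$

A fixed point therefore exists, and it satisfies $|v-\Delta|=o(|\Delta|)$. Since $G$ has bounded condition number, $\varepsilon=(1+o(1))\varepsilon_*$.

*Part (ii).* Let $u$ be an exact fit with $\delta\le N^{-1/2}$. We may assume $\varepsilon\le\varepsilon_*$, so (16) applies. The vector $v_a=\langle\mathbf u\cdot\mathbf F^a\rangle$ then equals $\Delta+o(|\Delta|)$. Projecting $\mathbf u$ onto the span of the $\mathbf F^a$ gives

$$\varepsilon^2\ge v^{\mathsf T}G^{-1}v=(1+o(1))\,\varepsilon_*^2.$$

The last assertion follows because $\delta\ge\varepsilon$ and $\varepsilon_*=o(N^{-1/2})$.

*Part (iii).* Here $N\asymp t$. Take $M=\Lambda\sqrt N$ and $\ell=4$ in (15). For a sufficiently large constant $\Lambda$ we have $\tilde G\ge G/2$, and hence $\delta\le C|\Delta|/\sqrt t$ on the ball. If $|\Delta|$ is below a small constant, then $\delta\le N^{-1/2}$. The first bound in (8) now gives $|R|\le C|\Delta|^2\le|\Delta|$, and the fixed point exists. ∎

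## 8. Random networks, grains and voids

We can now compare two networks with entirely different topologies.

**Corollary 2.** *Let $X$ and $X'$ be admissible, and let $t$ be sufficiently large.*

*(a) Take finitely many coherent measurements, with distinct outer radii in the film setting. A displacement of $X$ reproduces every variance $V_j$ of $X'$ exactly and leaves every $EI_j$ unchanged. For the film, $\delta=O(t^{-3/2})$. For the bulk, $\varepsilon=O(t^{-7/2})$ and $\delta\to0$.*

*(b) In the film setting, take any finite list of intensity moments, with any illuminations. If $\rho S=\rho'S'$, a displacement of $X$ with $\delta=O(t^{-3/2})$ reproduces all these moments of $X'$ exactly. If $\rho'S'$ is only sufficiently close to $\rho S$, uniformly on the measured annuli, the same holds with $\delta=O(t^{-1/2})$.*

*Proof.* For coherent illumination, $EA=EA^2=0$ gives

$$V=1+\operatorname{cum}(A,A,\bar A,\bar A)/m^2=1+O(1/N)$$

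for both networks. Thus $\Delta=O(1/N)$ in (a). Apply Theorem 1(iii) for the film, and Theorem 1(i) with $\eta<1/3$ for the bulk.

For (b), pass to a maximal independent sublist. The cumulant expansion shows that each moment equals its Gaussian value plus $O(1/N)$. The Gaussian value is determined by $\rho S$, and its limit depends continuously on the restriction of $\rho S$ to the annuli. So $|\Delta|=O(1/t)$ in the first case, and $|\Delta|\le c$ for large $t$ in the second. Theorem 1(iii) applies to both. ∎

The $O(1/N)$ term in this proof is the FEM signal of grains and voids. The corollary matches it exactly.

The fitted network keeps the structure of its starting point. If bonds are defined by a cutoff lying in a gap of the interatomic distances, the bond graph is unchanged for large $t$. So are the coordination numbers, ring statistics and Schläfli cluster counts. Any per-atom average of a Lipschitz function of the coordinates within a fixed radius changes by $O(\varepsilon)$. This covers smoothed radial and bond angle distributions and the Stillinger–Weber energy.

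In particular, $X$ may be a CRN with no grains and no voids, while $X'$ contains either. The roles can also be reversed. Moving only interface atoms, as in [2], does not prevent the fit, provided that they form an admissible mobile set. By (11) and (12), it multiplies $\varepsilon_*$ by $p^{-1/2}$ to leading order.

To indicate magnitudes, we evaluate the leading term for one coherent measurement at fixed mean intensity, where $\varepsilon_*\simeq|\Delta V|/\sqrt{G^V}$. Take $a\propto\exp(-|\mathbf x|^2/2\sigma^2)$ with $k\sigma\gg1$, its transform cut off far in the tail.

For the film, (13) holds in the Gaussian limit with $dg$ taken over plane motions. It reduces to (12) when $S$ varies little across the aperture. Here

$$|e_g|^4=\exp\big(-|\mathbf s_g|^2/\sigma^2-\sigma^2|\mathbf k-\mathbf k_g|^2\big),$$

so $\Omega_4\simeq\sqrt\pi\,\sigma/2k$ and

$$G^V_{\rm film}\simeq16\sqrt\pi\,p\rho\,t\,k\sigma/S(k).\tag{17}$$

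For the bulk, take a depth profile proportional to $\exp(-z^2/2L^2)$, with effective thickness $\sqrt{2\pi}L$. Parametrize rotations by $\boldsymbol\kappa=\mathbf k_g-\mathbf k$ and an angle $\psi$ about $\mathbf k$, with measure $d^2\kappa\,d\psi/8\pi^2k^2$. Integrating $|e_g|^4$ over translations and $\boldsymbol\kappa$ gives

$$\frac{\pi^{5/2}\sigma}{1+\frac14(L/\sigma-\sigma/L)^2\sin^2\psi}.$$

The remaining integral over $\psi$ yields

$$G^V_{\rm bulk}\simeq\frac{16\pi^{3/2}p\rho\,\sigma^2L}{S(k)\,(L^2+\sigma^2)}.\tag{18}$$

Gibson et al. [7] report first-peak heights of 0.07–0.17 near $k=2$ Å$^{-1}$ in films 200 Å thick. We take $\Delta V=0.1$, $\rho=0.05$ Å$^{-3}$, $S=1.5$, $\sigma=10$ Å and $p=1$. Equation (17) then gives $\varepsilon_*\approx0.002$ Å. Equation (18), with $L=80$ Å, gives $\varepsilon_*\approx0.05$ Å. The squared costs of well separated peaks add.

These two numbers are leading-order estimates. We have not bounded the corrections numerically at this thickness.

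## 9. Conclusion

We have extended the ambiguity between grains and voids found in [2] from two approximate fits to exact fits from every admissible network. The least displacement required is given by (5). In the limits considered, a finite set of FEM variances therefore places no restriction on ring statistics, grain fraction or void fraction, even with the mean intensities held fixed. For a film viewed along its normal, further resolutions, angular correlations and higher moments do not separate networks with sufficiently similar pair correlations.

The theorem does not show that real a-Si lacks paracrystallites. Our displacements depend on the thickness and on the measurements being fitted. They are correlated through the illuminated volume and need not be mechanically stable. A topological conclusion drawn from FEM must rest on an assumption that excludes such displacements, for example a bound on the correlation length or relaxation without the FEM constraint.

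The analysis is kinematic and omits multiple scattering and beam-induced decoherence [13]. The isotropic result covers coherent variances with a probe that grows with the thickness. Its extension to fixed probes and to angular correlations remains open.
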